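\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Noncommutative maximal rough singular integrals]
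{A short proof of the weak type $(1,1)$ estimate for noncommutative
maximal truncated rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and Li recently showed that the truncations of a rough homogeneous
singular integral, acting on operator-valued functions, obey a maximal weak
type $(1,1)$ inequality when the angular kernel has mean zero and lies in
$L\log L$. We give a short proof of their theorem. Two summations by parts
reduce the maximal inequality for the bad functions to an $L_2$ estimate for
scalar functions, in which no supremum occurs. That estimate follows from a
transport equation.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $d\ge2$, $\sigma$ is surface measure on $S^{d-1}$, and
$\Omega\in L_1(S^{d-1})$ is a complex function with
\begin{equation}\label{eq:meanzero}
\int_{S^{d-1}}\Omega\dd\sigma=0.
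\end{equation}
We are concerned with the truncations
\begin{equation}\label{eq:truncation}
T_{\Omega,\varepsilon}f(x)=\int_{|y|>\varepsilon}
\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\dd y,\qquad\varepsilon>0,
\end{equation}
of the rough singular integral
$T_\Omega=\lim_{\varepsilon\to0}T_{\Omega,\varepsilon}$. For scalar $f$ and
$\Omega\in L\log L$, the $L_p$ theory goes back to Calder\'on and Zygmund
\cite{CZ}. The weak type $(1,1)$ of $T_\Omega$ is due to Christ and Rubio de
Francia \cite{CR} in the plane and to Seeger \cite{Seeger} in general.

The endpoint estimate for $\sup_\varepsilon|T_{\Omega,\varepsilon}f|$ came much
later. Lai \cite{LaiMax} obtained it by sorting dyadic cubes into generations
and applying the Rademacher--Menshov theorem. Variational and sparse
refinements were then given by Bhojak and Shrivastava \cite{BS} and by Wu
\cite{Wu}.

For operator-valued functions, Calder\'on--Zygmund decompositions were built
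from Cuculescu's projections \cite{Cuculescu} by Parcet \cite{Parcet} and by
Cadilhac, Conde-Alonso and Parcet \cite{CCP}. Hong, Lai and Xu \cite{HLX}
proved the maximal $L_p$ bounds for \eqref{eq:truncation}, $1<p<\infty$. The
weak type $(1,1)$ of $T_\Omega$ was shown by Lai \cite{LaiNC} for
$\Omega\in L(\log L)^{5/2}$, and for $\Omega\in L\log L$ by Cao, Li and Wu
\cite{CLW} and by Hong, Wang, Wang and Xu \cite{HWWX}. Finally, Cao and Li
\cite{CL} proved the maximal endpoint estimate. Such a result is also
announced in \cite{HWWX}, but the proof in \cite{CL} is the only one we know.

To state it, let $\M$ be a von Neumann algebra with a normal semifinite
faithful trace $\tau$. Give $\A=L_\infty(\R^d)\,\overline\otimes\,\M$ the trace
$\varphi=\int\dd x\otimes\tau$, and write
\[
C_{\Omega,1}=\int_{S^{d-1}}|\Omega|
\Big(1+\log^+\frac{|\Omega|}{\|\Omega\|_1}\Big)\dd\sigma,\qquad C_{0,1}=0.
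\]
If $C_{\Omega,1}<\infty$ and $f\in L_1(\A)$, then \eqref{eq:truncation}
converges absolutely in $L_1(\M)$ for almost every $x$; see
Subsection~\ref{subsec:completion}.

\begin{theorem}[Cao and Li \cite{CL}]\label{thm:main}
Let $\Omega\in L\log L(S^{d-1})$ satisfy \eqref{eq:meanzero}. Given
$f\in L_1(\A)$ and $\lambda>0$, one can find a projection $e\in\A$ with
\[
\sup_{\varepsilon>0}\|e(T_{\Omega,\varepsilon}f)e\|_\infty\le\lambda,
\qquad \lambda\varphi(1-e)\le C_dC_{\Omega,1}\|f\|_1,
\]
where $C_d$ depends on $d$ alone.
\end{theorem}

\begin{remark}
Apart from basic facts on noncommutative $L_p$-spaces, the only result we
quote is Mei's Hardy--Littlewood inequality, Lemma~\ref{lem:Mei}. The case
$\M=\C$ is therefore also a new proof of the theorems of Seeger and Lai for
homogeneous kernels. We do not treat the nonhomogeneous kernels of the
appendix to \cite{CL}.
\end{remark}

There are two obstacles, the supremum over $\varepsilon$ and the roughness of
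$\Omega$. In \cite{CL} the supremum is linearized by ordered products of
support projections attached to a family of enlarged dyadic grids. We do not
linearize it. Instead we telescope the squares of the partial sums $S_a$, which
is the discrete form of the classical inequality $\sup|F|^2\le2\int|FF'|$.
Telescoping $S_a^*S_a$ gives one majorant for all $a$. Telescoping $S_aS_a^*$
then bounds the trace of this majorant by operator norms of local averages of
$S_a$. Such norms can be tested on vectors, so the remaining problem is scalar.

For the scalar problem we use Seeger's sectors and his estimate for sums over
tubes \cite{Seeger}, but neither his microlocal splitting nor his $L_1$
multiplier estimate. The contribution of each sector solves a transport
equation with a small right-hand side. The contributions are then added as in
the velocity averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS}.
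This gives the required $L_2$ bound at once, with no remainder term.

The other ingredients are known, and we include their short proofs. The pieces
of $f$ are Parcet's \cite{Parcet}. The way they are combined to reach the class
$L\log L$ is that of \cite{CLW} and \cite[Section~2]{HWWX}. Martingale
differences are handled by a Cotlar-type argument in the manner of
Duoandikoetxea and Rubio de Francia \cite{DR}, as they are in \cite{CL}. We pass
to sharp truncations by subtracting from $|\Omega|$ its mean, a device also used
in \cite{Wu}. As a result, three further inputs of \cite{CL} are not needed:
the nonmaximal theorem of \cite{CLW}, the maximal $L_2$ theorem of \cite{HLX},
and the weak Khintchine inequality.

Section~\ref{sec:pre} sets up the decompositions of the function and of the
kernel. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from three
lemmas, which are proved in Sections~\ref{sec:scalar}, \ref{sec:bad} and
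\ref{sec:good}. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on
$d$.

\section{Preliminaries}\label{sec:pre}

\subsection{Noncommutative measure spaces}

We refer to \cite{PX} for the spaces $L_p(\M)$ and for H\"older's inequality.
For $p<\infty$ we identify $L_p(\A)$ with $L_p(\R^d;L_p(\M))$. In particular,
Plancherel's theorem holds in $L_2(\A)$. We write $\re X=(X+X^*)/2$, and
$\pm X\le Z$ means $-Z\le X\le Z$. Let $A_rh(x)$ be the average of $h$ over the
ball $B(x,r)$.

\begin{lemma}[{\cite{Mei}; see also \cite[Theorem~4.1]{HLW}}]\label{lem:Mei}
Let $1<p<\infty$ and $h\in L_p(\A)_+$. There is $Z\in L_p(\A)_+$ with
$\|Z\|_p\le C_{d,p}\|h\|_p$ such that $A_rh\le Z$ for all $r>0$.
\end{lemma}

For $h\ge0$ and finitely many $a_j\in L_3(\A)_+$, we have
$\varphi(h\sum_jA_{r_j}a_j)=\sum_j\varphi(a_jA_{r_j}h)\le\varphi(Z\sum_ja_j)$.
The case $p=3/2$ therefore gives
\begin{equation}\label{eq:dualMei}
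\Big\|\sum_jA_{r_j}a_j\Big\|_3\lesssim\Big\|\sum_ja_j\Big\|_3.
\end{equation}

We measure all maximal estimates by a single quantity. For a sequence
$(y_j)_{j\in\Z}$ of self-adjoint elements of $L_2(\A)$, let $\|(y_j)\|_*$ be the
infimum of $t+\|Z\|_1$ over all $t\ge0$ and $Z\in L_1(\A)_+$ such that
\[
\pm\sum_{j\in J}y_j\le t+Z\qquad\text{for every finite interval }J\subset\Z.
\]
It does not increase when all the $y_j$ are compressed by one projection.
Adding majorants shows that $\|(y_j)\|_*\le\sum_m\|(y_j^{(m)})\|_*$ whenever
$y_j=\sum_my_j^{(m)}$ in $L_2(\A)$ for each $j$.

\begin{lemma}\label{lem:star}
The following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\|(y_j)\|_*\le\sum_j\|y_j\|_1$.
\item If $\pm\sum_{j\le a}y_j\le Z$ for all $a$, then $\|(y_j)\|_*\le2\|Z\|_2$.
\item Let $X_j\in L_2(\A)$ vanish for all but finitely many $j$, and put
$S_a=\sum_{j\ge a}X_j$. If $S_a^*S_a\le G$ for all $a$, then
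$\|(X_j+X_j^*)\|_*\le4\|G\|_1^{1/2}$.
\item If $\|(y_j)\|_*<\mu$, there is a projection $e$ with $\varphi(1-e)\le1$ and
$\|e(\sum_{j\in J}y_j)e\|_\infty\le2\mu$ for all finite intervals $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $Z=\sum_j|y_j|$. A sum over an interval is a difference of two
tails. Hence (ii) follows from $2Z\le t+Z^2/t$, and (iii) from
$\pm(S_a+S_a^*)\le t+S_a^*S_a/t$, on optimizing in $t>0$. For (iv), choose a
majorant $t+Z$ with $t+\|Z\|_1<\mu$ and put $e=\one_{[0,\mu]}(Z)$.
\end{proof}

\subsection{The dyadic martingales}

Let $\Q_k$ be the set of dyadic cubes of side $2^{-k}$, and let $3Q$ be the
concentric triple of $Q$. The functions in $\A$ that are constant on each cube
of $\Q_k$ form a subalgebra $\A_k$, and averaging over these cubes is the
conditional expectation $\E_k$ onto it. We write $f_k=\E_kf$ and
$df_k=f_k-f_{k-1}$. A \emph{martingale difference of level $k$} is a function
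$\gamma\in L_2(\A)$ with $\E_k\gamma=\gamma$ and $\E_{k-1}\gamma=0$. A \emph{step
function} is a finite sum $\sum_Qa_Q\one_Q$ over dyadic cubes, with
$a_Q\in\M\cap L_1(\M)$. Step functions are dense in $L_1(\A)$.

\subsection{Noncommutative Calder\'on--Zygmund decomposition}

Until Subsection~\ref{subsec:completion}, and again in Section~\ref{sec:bad}, we
assume that
\begin{equation}\label{eq:model}
f\text{ is a positive step function},\qquad f\in\A_M,\qquad\|f\|_1=1.
\end{equation}
We recall Cuculescu's construction at height $1$
\cite{Cuculescu,Parcet}. For all sufficiently negative $k$ we have $f_k\le1$,
and we put $q_k=1$. For the other $k$, put
\[
p_k=\one_{(1,\infty)}(q_{k-1}f_kq_{k-1}),\qquad q_k=q_{k-1}-p_k.
\]
The projections $q_k\in\A_k$ decrease. The projections $p_k=q_{k-1}-q_k$ are
pairwise orthogonal, and they vanish for $k>M$. The functional calculus and the
inequality $f_k\le2^df_{k-1}$ give
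\begin{equation}\label{eq:cuc}
q_kf_kq_k\le q_k,\qquad
q_{k-1}f_kq_{k-1}=q_kf_kq_k+p_kf_kp_k\le2^d,\qquad
p_k\le p_kf_kp_k\le2^dp_k.
\end{equation}
Consequently
\begin{equation}\label{eq:mass}
\varphi(p_k)\le\varphi(p_kf),\qquad\sum_k\varphi(p_kf)\le1.
\end{equation}
If $E$ is a finite union of cubes of $\Q_i$, and $h=f$ or $h=f_k$ with $k\ge i$,
then
\begin{equation}\label{eq:corner}
\int_Ep_ihp_i=\int_Ep_if_ip_i\le2^d\int_Ep_i.
\end{equation}
The good function is
\[
g=q_Mfq_M+\sum_kp_kf_kp_k.
\]
It satisfies $0\le g\le2^d$ and $\varphi(g)=1$, so $\|g\|_2^2\le2^d$.

Write $p_k=\sum_{Q\in\Q_k}\pi_Q\one_Q$ and define
\[
\zeta=1-\bigvee_k\bigvee_{Q\in\Q_k}\pi_Q\one_{3Q}.
\]
By \eqref{eq:mass}, $\varphi(1-\zeta)\le3^d$. If $|x-y|<2^{-j}$, then
$\zeta(x)p_i(y)=0$ for all $i\le j$, and so $\zeta(x)=\zeta(x)q_j(y)$. Thus, for
an integrable scalar kernel $K$ supported in $B(0,2^{-j})$ and $h\in L_1(\A)$,
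\begin{equation}\label{eq:localize}
\zeta(K*h)\zeta=\zeta\big(K*(q_jhq_j)\big)\zeta.
\end{equation}

\subsection{The functions \texorpdfstring{$u_j^s$, $b_j^s$ and $g_j^s$}{u, b and g}}

Let $j\in\Z$ and $s\ge0$. With $k=j+s$ and $P=q_j-q_k$, define
\[
u_j^s=PfP+Pf_kq_k+q_kf_kP-\sum_{j<i\le k}p_if_ip_i.
\]
For $s\ge1$, put also $P'=q_j-q_{k-1}=P-p_k$ and
\[
b_j^s=P(f-f_k)P-P'(f-f_k)P',\qquad
g_j^s=P'\,df_k\,q_{k-1}+q_{k-1}\,df_k\,P'.
\]
These functions are self-adjoint. Expanding $P$ and $P'$ gives
\begin{equation}\label{eq:cpieces}
b_j^s=\re c_j^{s,s}+2\sum_{n=1}^{s-1}\re c_j^{s,n},\qquad
c_j^{s,n}=p_{j+s}(f-f_{j+s})p_{j+n}.
\end{equation}

\begin{lemma}[cf.\ \cite{Parcet,CLW,HWWX}]\label{lem:pieces}
Let $s\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $u_j^0=0$ and $u_j^s-u_j^{s-1}=b_j^s+g_j^s$. If $j+s\ge M$, then
$u_j^s=q_j(f-g)q_j$.
\item $\sum_j\|u_j^s\|_1\le4s$.
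\item $g_j^s$ is a martingale difference of level $j+s$, and
$\sum_j\|g_j^s\|_2^2\lesssim s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q_j=P+q_k$,
\[
u_j^s=P(f-f_k)P+\Big[q_jf_kq_j-q_kf_kq_k-\sum_{j<i\le k}p_if_ip_i\Big].
\]
For $k\ge M$ this is $q_j(f-g)q_j$. When $k-1$ is replaced by $k$, the first
term increases by $b_j^s-P'df_kP'$. By \eqref{eq:cuc}, the bracket increases by
$q_jdf_kq_j-q_{k-1}df_kq_{k-1}=P'df_kP'+g_j^s$. This proves (i).

For $h\ge0$ and projections $p,q$, H\"older's inequality gives
$\|phq\|_2^2\le\|qhq\|_\infty\varphi(ph)$. By \eqref{eq:cuc} and
\eqref{eq:mass}, it follows that
\[
\|Pf_kq_k\|_1\le\varphi(P)^{1/2}\|Pf_kq_k\|_2\le\varphi(Pf),\qquad
\|P'df_kq_{k-1}\|_2^2\lesssim\varphi(P'f)\le\varphi(Pf).
\]
The first and last terms in the definition of $u_j^s$ both have $L_1$ norm
$\varphi(Pf)$. Also $\sum_j\varphi((q_j-q_{j+s})f)\le s$. This proves the
estimates in (ii) and (iii). Finally, $g_j^s$ is a martingale difference because
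$P',q_{k-1}\in\A_{k-1}$.
\end{proof}

\subsection{Kernels}

Fix $0\le\psi\in C_c^\infty((1/4,1))$ with $\sum_j\psi(2^jr)=1$ for $r>0$. For
$\Psi\in L_1(S^{d-1})$, put
\[
K_j^\Psi(x)=\psi(2^j|x|)\frac{\Psi(x/|x|)}{|x|^d}.
\]
Note that $K_j^\Psi$ lives at scale $2^{-j}$, like the cubes of $\Q_j$. We have
$\|K_j^\Psi\|_1\lesssim\|\Psi\|_1$ and
$\|K_j^\Psi\|_\infty\lesssim2^{jd}\|\Psi\|_\infty$. On a cube $Q\in\Q_j$, the
function $K_i^\Psi*h$ with $i\ge j$ depends only on $h\one_{3Q}$. Since
$\sigma\{\theta:|\theta\cdot\omega|\le t\}\lesssim t$ for unit vectors $\omega$,
we also have
\begin{equation}\label{eq:sphere}
\int_{S^{d-1}}\frac{\dd\sigma(\theta)}{1+|\theta\cdot\xi|^2}
\lesssim\min\{1,|\xi|^{-1}\}.
\end{equation}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Reduction to the smooth truncations}

Theorem~\ref{thm:main} will be deduced in Subsection~\ref{subsec:completion}
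from the following estimate.

\begin{proposition}\label{prop:smooth}
Let $f$ satisfy \eqref{eq:model}, and let $\Psi\in L\log L(S^{d-1})$ be real
with mean zero. Then
\[
\big\|\big(\zeta(K_j^\Psi*f)\zeta\big)_j\big\|_*\lesssim
N(\Psi):=1+\int_{S^{d-1}}|\Psi|\log(2+|\Psi|)\dd\sigma.
\]
\end{proposition}

By \eqref{eq:localize}, it is enough to bound the two sequences
\[
(K_j^\Psi*g)_j\qquad\text{and}\qquad\big(K_j^\Psi*(q_j(f-g)q_j)\big)_j.
\]
For $s\ge1$, put $\Psi_s=\Psi\one_{\{|\Psi|\le2^{s/32}\}}$. Summing under the
integral sign gives
\begin{equation}\label{eq:LlogL}
\sum_{s\ge1}s\|\Psi_{s+1}-\Psi_s\|_1=\sum_{s\ge1}\|\Psi-\Psi_s\|_1
\lesssim N(\Psi).
\end{equation}

\subsection{The good function}

The next lemma serves both for $g$ and for the functions $g_j^s$.

\begin{lemma}\label{lem:good}
Let $\gamma_k$, $k\in\Z$, be self-adjoint martingale differences of level $k$
with $\sum_k\|\gamma_k\|_2^2\le1$. For real $\Phi\in L_1(S^{d-1})$ and $s\in\Z$,
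\[
\|(K_j^\Phi*\gamma_{j+s})_j\|_*\lesssim
\min\{\|\Phi\|_1,\,2^{-s/8}\|\Phi\|_\infty\}.
\]
If $\Phi$ has mean zero, the left side is also $\lesssim2^{s/8}\|\Phi\|_1$.
\end{lemma}

Expand $g=\sum_k\gamma_k$ in $L_2(\A)$, with $\gamma_k=\E_kg-\E_{k-1}g$. Then
$\sum_k\|\gamma_k\|_2^2\le2^d$ and
$K_j^\Psi*g=\sum_{s\in\Z}K_j^\Psi*\gamma_{j+s}$. For $s\le0$ we use the mean
zero of $\Psi$, and for $s\ge1$ we write $\Psi=\Psi_s+(\Psi-\Psi_s)$.
Lemma~\ref{lem:good} and \eqref{eq:LlogL} give
\begin{equation}\label{eq:goodbound}
\|(K_j^\Psi*g)_j\|_*\lesssim\sum_{s\le0}2^{s/8}\|\Psi\|_1
+\sum_{s\ge1}\big(2^{s/32-s/8}+\|\Psi-\Psi_s\|_1\big)\lesssim N(\Psi).
\end{equation}

\subsection{The bad functions}

We first state the scalar estimate on which the treatment of $b_j^s$ rests.

\begin{lemma}\label{lem:scalar}
Let $s\ge1$, $\Lambda>0$ and $\|\Phi\|_\infty\le1$. Let $\beta_j$ be finitely
many bounded, compactly supported scalar functions with
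\[
\E_{j+s}\beta_j=0,\qquad\sum_j\E_{j+s}|\beta_j|\le\Lambda.
\]
Then
\[
\Big\|\sum_jK_j^\Phi*\beta_j\Big\|_2^2\lesssim2^{-s}\Lambda\sum_j\|\beta_j\|_1.
\]
\end{lemma}

From it we shall derive the following maximal estimate.

\begin{lemma}\label{lem:bad}
Let $f$ satisfy \eqref{eq:model} and let $1\le n\le s$. For real
$\Phi\in L_\infty(S^{d-1})$,
\[
\|(K_j^\Phi*\re c_j^{s,n})_j\|_*\lesssim2^{-s/16}\|\Phi\|_\infty.
\]
\end{lemma}

We claim that, for each $j$,
\begin{equation}\label{eq:abel}
K_j^\Psi*(q_j(f-g)q_j)=\sum_{s\ge1}\Big[K_j^{\Psi_{s+1}-\Psi_s}*u_j^s
+K_j^{\Psi_s}*g_j^s+K_j^{\Psi_s}*b_j^s\Big].
\end{equation}
Indeed, by Lemma~\ref{lem:pieces}(i) the $m$th partial sum of the series is
$K_j^{\Psi_{m+1}}*u_j^m$, and this converges in $L_2(\A)$ to the left side.

Fix $s$ and consider the three terms in the bracket. For the first we use
Lemma~\ref{lem:star}(i), Young's inequality and Lemma~\ref{lem:pieces}(ii). For
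the second we use Lemmas~\ref{lem:good} and~\ref{lem:pieces}(iii). For the third
we use \eqref{eq:cpieces} and Lemma~\ref{lem:bad}. Summing in $s$, we obtain
\[
\big\|\big(K_j^\Psi*(q_j(f-g)q_j)\big)_j\big\|_*\lesssim
\sum_{s\ge1}\Big[s\|\Psi_{s+1}-\Psi_s\|_1+s^{1/2}2^{s/32-s/8}
+s2^{s/32-s/16}\Big].
\]
By \eqref{eq:LlogL} this is $\lesssim N(\Psi)$. Together with
\eqref{eq:goodbound}, it proves Proposition~\ref{prop:smooth}.

\subsection{Completion of Theorem~\ref{thm:main}}\label{subsec:completion}

By homogeneity we may assume $\|\Omega\|_1=1$, so that $C_{\Omega,1}\ge1$.
Suppose first that $f$ satisfies \eqref{eq:model}. The three functions
\[
\Omega_1=\re\Omega,\qquad\Omega_2=\im\Omega,\qquad
\Omega_3=|\Omega|-\sigma(S^{d-1})^{-1}
\]
are real, have mean zero, and satisfy $N(\Omega_i)\lesssim C_{\Omega,1}$. Apply
Proposition~\ref{prop:smooth} and Lemma~\ref{lem:star}(iv) to each, and
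intersect the three projections with $\zeta$. This gives a projection
$e\le\zeta$ with $\varphi(1-e)\le3^d+3$ and
\begin{equation}\label{eq:intervals}
\Big\|e\Big(\sum_{j\in J}K_j^{\Omega_i}*f\Big)e\Big\|_\infty\lesssim C_{\Omega,1}
\end{equation}
for $i=1,2,3$ and all finite intervals $J$. The bound extends to
$J=(-\infty,a]$, because on a bounded set only finitely many of these terms are
nonzero.

Let $K_j^1$ be the kernel with $\Psi\equiv1$. By \eqref{eq:localize} and
$q_jf_jq_j\le1$, we have $\|e(K_j^1*f)e\|_\infty\lesssim1$. Adding
\eqref{eq:intervals} with $i=3$ and $J=\{j\}$ yields
\begin{equation}\label{eq:positive}
\sup_j\|e(K_j^{|\Omega|}*f)e\|_\infty\lesssim C_{\Omega,1}.
\end{equation}
Now let $2^{-a-1}\le\varepsilon<2^{-a}$ and $i=1,2$. Comparing kernels and using
$f\ge0$, we find
\[
\pm\Big(T_{\Omega_i,\varepsilon}f-\sum_{j\le a-2}K_j^{\Omega_i}*f\Big)
\le K_{a-1}^{|\Omega|}*f+K_a^{|\Omega|}*f.
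\]
So \eqref{eq:intervals} and \eqref{eq:positive} give
$\sup_\varepsilon\|e(T_{\Omega,\varepsilon}f)e\|_\infty\lesssim C_{\Omega,1}$.

Next let $f\ne0$ be any positive step function and let $\alpha>0$. Apply what we
have proved to $f/\alpha$, with $\tau$ replaced by $\alpha\|f\|_1^{-1}\tau$. We
get a projection $e$ with
\[
\sup_{\varepsilon>0}\|e(T_{\Omega,\varepsilon}f)e\|_\infty\lesssim
C_{\Omega,1}\alpha,\qquad\varphi(1-e)\lesssim\|f\|_1/\alpha.
\]
Taking $\alpha$ to be a small multiple of $\lambda/C_{\Omega,1}$ proves the
theorem for such $f$. Splitting into four positive parts proves it for all step
functions.

It remains to pass to the limit. The kernel of $T_{\Omega,\varepsilon}$ is at
most $1$ in modulus where $|\Omega(y/|y|)|\le|y|^d$. Its modulus has integral
$\int|\Omega|\log^+(|\Omega|^{1/d}/\varepsilon)\dd\sigma<\infty$ over the
remaining set. Hence \eqref{eq:truncation} defines a continuous map from
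$L_1(\A)$ to $L_{1,\mathrm{loc}}(\R^d;L_1(\M))$. Write $f\in L_1(\A)$ as
$\sum_{m\ge0}f^{(m)}$, where the $f^{(m)}$ are step functions with
$\|f^{(m)}\|_1\le2\cdot4^{-m}\|f\|_1$. Let $e_m$ be the projection for $f^{(m)}$
at height $2^{-m-1}\lambda$, and put $e=\bigwedge_me_m$. Then
$\lambda\varphi(1-e)\lesssim C_{\Omega,1}\|f\|_1$. Moreover
$e(T_{\Omega,\varepsilon}f)e=\sum_me(T_{\Omega,\varepsilon}f^{(m)})e$ has norm at
most $\lambda$ for every $\varepsilon$. This proves Theorem~\ref{thm:main}.
\qed

\section{Proof of Lemma~\ref{lem:scalar}}\label{sec:scalar}

Put $\delta=2^{-s}$ and $\bar\beta_j=\E_{j+s}|\beta_j|$. Choose a maximal
$\delta$-separated set $(\theta_\nu)$ in $S^{d-1}$ and a measurable partition
$(E_\nu)$ of $S^{d-1}$ with $|\theta-\theta_\nu|\le\delta$ on $E_\nu$. The caps
of radius $\delta/2$ about the $\theta_\nu$ are disjoint. So there are
$O(\delta^{1-d})$ indices $\nu$, and \eqref{eq:sphere} gives
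\begin{equation}\label{eq:count}
\sum_\nu\frac1{1+\delta^{-2}|\theta_\nu\cdot\omega|^2}\lesssim\delta^{2-d}
\qquad(|\omega|=1).
\end{equation}
Set $H_{j\nu}(x)=K_j^\Phi(x)\one_{E_\nu}(x/|x|)$ and
$F_\nu=\sum_jH_{j\nu}*\beta_j$. We have to estimate $\sum_\nu F_\nu$.

\subsection{A positive majorant}

Define
\[
R_{j\nu}=\{t\theta_\nu+z:|t|\le2^{-j},\ |z|\le(1+\sqrt d)\delta2^{-j}\},\qquad
\kappa_{j\nu}=2^{jd}\one_{R_{j\nu}},\qquad
W_\nu=\sum_j\kappa_{j\nu}*\bar\beta_j.
\]
The tubes $R_{j\nu}$ are convex and symmetric, they decrease as $j$ increases,
and $\|\kappa_{j\nu}\|_1\lesssim\delta^{d-1}$. For $i\ge j$ we therefore have
$\kappa_{j\nu}*\kappa_{i\nu}\lesssim\delta^{d-1}2^{jd}\one_{2R_{j\nu}}$. Since
$\sum_i\bar\beta_i\le\Lambda$,
\begin{equation}\label{eq:tubes}
\|W_\nu\|_2^2\le2\sum_j\int\bar\beta_j\sum_{i\ge j}
\kappa_{j\nu}*\kappa_{i\nu}*\bar\beta_i
\lesssim\delta^{2d-2}\Lambda\sum_j\|\beta_j\|_1.
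\end{equation}

Suppose that $|H|\le2^{jd}$ and that $H$ vanishes outside the sector
$\{r\theta:0<r\le2^{-j},\ \theta\in E_\nu\}$. If $I\in\Q_{j+s}$ and $x-I$ meets
this sector, then $x-I\subset R_{j\nu}$. Hence
\begin{equation}\label{eq:dominate}
\sum_{I\in\Q_{j+s}}\sup_{y\in I}|H(x-y)|\int_I|\beta_j|
\le\kappa_{j\nu}*\bar\beta_j(x).
\end{equation}
In particular, $|F_\nu|\lesssim W_\nu$.

\subsection{The transport equation}

We claim that there is a vector field $G_\nu$ such that, in the sense of
distributions,
\begin{equation}\label{eq:transport}
\theta_\nu\cdot\nabla F_\nu=\dv G_\nu,\qquad|G_\nu|\lesssim\delta W_\nu.
\end{equation}
Integration by parts along rays shows that $\dv(\frac x{|x|}H_{j\nu})$ is the
function
\[
H'_{j\nu}(r\theta)=r^{1-d}\frac{\mathrm d}{\mathrm dr}
\Big(\frac{\psi(2^jr)}r\Big)\Phi(\theta)\one_{E_\nu}(\theta).
\]
No derivative falls on $\Phi$ or on $\one_{E_\nu}$. With
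$L_{j\nu}=(\theta_\nu-\frac x{|x|})H_{j\nu}$, we get
\[
\theta_\nu\cdot\nabla H_{j\nu}=\dv L_{j\nu}+H'_{j\nu},\qquad
|L_{j\nu}|\lesssim\delta2^{jd},\qquad|H'_{j\nu}|\lesssim2^j2^{jd}.
\]
Let $z_I$ be the center of $I\in\Q_{j+s}$. Since $\int_I\beta_j=0$,
\[
H'_{j\nu}*\beta_j(x)=\sum_I\int_I
\big[H'_{j\nu}(x-y)-H'_{j\nu}(x-z_I)\big]\beta_j(y)\dd y=\dv B_{j\nu}(x),
\]
where
\[
B_{j\nu}(x)=\sum_I\int_I(z_I-y)\beta_j(y)
\int_0^1H'_{j\nu}\big(x-z_I-t(y-z_I)\big)\dd t\dd y.
\]
Here $|z_I-y|\lesssim\delta2^{-j}$. By \eqref{eq:dominate}, both $|B_{j\nu}|$ and
$|L_{j\nu}*\beta_j|$ are $\lesssim\delta\,\kappa_{j\nu}*\bar\beta_j$. So
\eqref{eq:transport} holds with $G_\nu=\sum_j(L_{j\nu}*\beta_j+B_{j\nu})$.

\subsection{Summation over the sectors}

For $\omega=\xi/|\xi|$, the Fourier transform of \eqref{eq:transport} gives
$|\theta_\nu\cdot\omega|\,|\widehat F_\nu(\xi)|\le|\widehat G_\nu(\xi)|$. By the
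Cauchy--Schwarz inequality and \eqref{eq:count},
\[
\Big|\sum_\nu\widehat F_\nu(\xi)\Big|^2\lesssim\delta^{2-d}\sum_\nu
\big(|\widehat F_\nu(\xi)|^2+\delta^{-2}|\widehat G_\nu(\xi)|^2\big).
\]
Plancherel's theorem and \eqref{eq:tubes} now yield
\[
\Big\|\sum_\nu F_\nu\Big\|_2^2\lesssim\delta^{2-d}\sum_\nu\|W_\nu\|_2^2
\lesssim\delta^{2-d}\,\delta^{1-d}\,\delta^{2d-2}\Lambda\sum_j\|\beta_j\|_1
=\delta\Lambda\sum_j\|\beta_j\|_1.
\]
This proves Lemma~\ref{lem:scalar}.\qed

\section{Proof of Lemma~\ref{lem:bad}}\label{sec:bad}

Assume $\|\Phi\|_\infty\le1$, and write
\[
K_j=K_j^\Phi,\qquad c_j=c_j^{s,n},\qquad X_j=K_j*c_j,\qquad
S_a=\sum_{j\ge a}X_j.
\]
Only finitely many $X_j$ are nonzero, and they lie in $\A\cap L_1(\A)$. Since
$K_j$ is real, $K_j*\re c_j=\re X_j$. We begin with two preliminary lemmas. The
first says that $S_a$ has small averages on cubes of its own scale.

\begin{lemma}\label{lem:local}
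Let $Q\in\Q_j$ and $a\ge j$. For every measurable scalar function $\chi$ with
$|\chi|\le1$,
\[
\Big\|\int_Q\chi(x)S_a(x)\dd x\Big\|_{\M}\lesssim2^{-s/4}|Q|.
\]
\end{lemma}

\begin{proof}
Let $\M$ act on a Hilbert space, and fix unit vectors $v,v'$ in it. For $i\ge a$,
put $\beta_i=\one_{3Q}\langle c_iv',v\rangle$. Then $\E_{i+s}\beta_i=0$, and
$\langle S_av',v\rangle=\sum_{i\ge a}K_i*\beta_i$ on $Q$. It suffices to show
that this scalar function has $L_1(Q)$ norm $\lesssim2^{-s/4}|Q|$.

Apply the Cauchy--Schwarz inequality to the positive forms given by $f(y)$ and
$f_{i+s}(y)$, and then to $\E_{i+s}$. This gives
$\E_{i+s}|\beta_i|\le2(\mu_i\mu_i')^{1/2}$, where
\[
\mu_i=\one_{3Q}\langle p_{i+s}f_{i+s}p_{i+s}v,v\rangle,\qquad
\mu_i'=\one_{3Q}\langle p_{i+n}f_{i+s}p_{i+n}v',v'\rangle.
\]
By \eqref{eq:cuc}, \eqref{eq:corner} and $\sum_kp_k\le1$,
\[
\sum_{i\ge a}\mu_i\le2^d\one_{3Q},\qquad\sum_{i\ge a}\int\mu_i'\le2^d|3Q|.
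\]
The set $\{\mu_i'\le2^{s/2}\mu_i\}$ is a union of cubes of $\Q_{i+s}$. Let
$\beta_i^0$ be the restriction of $\beta_i$ to it, and let
$\beta_i^1=\beta_i-\beta_i^0$. Then
\[
\E_{i+s}\beta_i^0=0,\qquad\E_{i+s}|\beta_i^0|\le2\cdot2^{s/4}\mu_i,\qquad
\E_{i+s}|\beta_i^1|\le2\cdot2^{-s/4}\mu_i'.
\]
Lemma~\ref{lem:scalar} gives
$\|\sum_iK_i*\beta_i^0\|_2^2\lesssim2^{-s}2^{s/4}2^{s/4}|Q|$, so this sum has
$L_1(Q)$ norm $\lesssim2^{-s/4}|Q|$. Young's inequality gives
$\|\sum_iK_i*\beta_i^1\|_1\lesssim2^{-s/4}|Q|$.
\end{proof}

The second lemma controls the size of $c_j$. For $Q\in\Q_j$, define
\[
w_Q=\frac1{|Q|}\int_{3Q}p_{j+s}\in\M_+,\qquad m_Q=\int_{3Q}\tau(p_{j+n}).
\]
Put also
\[
w_j=\sum_{Q\in\Q_j}w_Q\one_Q,\qquad V_j=\sum_{i\le j}w_i,\qquad U_j=V_j+V_{j-1}.
\]
Only finitely many $w_j$ are nonzero, and $U_j$ takes a constant value $U_Q$ on
each $Q\in\Q_j$.

\begin{lemma}\label{lem:weights}
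For $Q\in\Q_j$ and $z\in\M$,
\begin{equation}\label{eq:size}
\int_{3Q}\|zc_j(y)\|_{L_1(\M)}\dd y\lesssim
\big(|Q|\,\tau(zw_Qz^*)\big)^{1/2}m_Q^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:packing}
\sum_j\sum_{Q\in\Q_j}m_Q\le3^d,\qquad\sum_j\varphi(w_jU_j^2)\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
For $h=f$ or $h=f_{j+s}$, H\"older's inequality in $\M$ gives, pointwise,
\[
\|zp_{j+s}hp_{j+n}\|_{L_1(\M)}\le
\tau(zp_{j+s}hp_{j+s}z^*)^{1/2}\,\tau(p_{j+n}hp_{j+n})^{1/2}.
\]
Integrating over $3Q$ and using the Cauchy--Schwarz inequality and
\eqref{eq:corner}, we get \eqref{eq:size}. The first bound in
\eqref{eq:packing} follows from \eqref{eq:mass}.

For the second, write $B=V_{j-1}$ and $w=w_j$. Expanding under the trace,
\[
\varphi(wU_j^2)=4\varphi(wB^2)+4\varphi(w^2B)+\varphi(w^3)
\le\tfrac43\,\varphi\big((B+w)^3-B^3\big).
\]
Summing in $j$ gives $\sum_j\varphi(w_jU_j^2)\le\frac43\|\sum_jw_j\|_3^3$. Now
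$w_j\lesssim A_{r_j}p_{j+s}$ with $r_j=2\sqrt d\,2^{-j}$. So
\eqref{eq:dualMei} and \eqref{eq:mass} give
$\|\sum_jw_j\|_3\lesssim\|\sum_kp_k\|_3\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
Put $Y_j=S_j+S_{j+1}$. Since $X_j=S_j-S_{j+1}$, telescoping gives the two
identities
\begin{equation}\label{eq:squares}
S_a^*S_a=\sum_{j\ge a}\re(Y_j^*X_j),\qquad
S_aS_a^*=\sum_{j\ge a}\re(X_jY_j^*).
\end{equation}

By the first identity, $S_a^*S_a\le G:=\sum_j|\re(Y_j^*X_j)|$ for every $a$. For
$x\in Q\in\Q_j$, use $|K_j|\lesssim|Q|^{-1}$ and \eqref{eq:size} with
$z=Y_j(x)^*$ to get
\[
\|Y_j(x)^*X_j(x)\|_{L_1(\M)}\lesssim
|Q|^{-1/2}\,\tau\big(Y_j(x)^*w_QY_j(x)\big)^{1/2}m_Q^{1/2}.
\]
Integrate over $Q$ and sum over $Q$ and $j$. The Cauchy--Schwarz inequality and
\eqref{eq:packing} give
\begin{equation}\label{eq:GD}
\|G\|_1\le\sum_j\|Y_j^*X_j\|_1\lesssim D^{1/2},\qquad
D:=\sum_a\varphi(w_aY_aY_a^*).
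\end{equation}

To bound $D$, note that $Y_aY_a^*\le2(S_aS_a^*+S_{a+1}S_{a+1}^*)$. Insert the
second identity in \eqref{eq:squares} and sum in $a$ first. This gives
\[
D\le2\sum_j\re\varphi(U_jX_jY_j^*).
\]
Since $U_j$ is constant on $Q\in\Q_j$, Fubini's theorem shows that
\[
\int_Q\tau\big(U_jX_jY_j^*\big)\dd x=\int_{3Q}
\tau\Big(U_Qc_j(y)\Big[\int_QK_j(x-y)Y_j(x)\dd x\Big]^*\Big)\dd y.
\]
By Lemma~\ref{lem:local} with $a=j$ and $a=j+1$, the bracket has operator norm
$\lesssim2^{-s/4}$, uniformly in $y$. Applying \eqref{eq:size} with $z=U_Q$, and
then the Cauchy--Schwarz inequality and \eqref{eq:packing}, we obtain
\[
D\lesssim2^{-s/4}\sum_j\sum_{Q\in\Q_j}
\big(|Q|\,\tau(w_QU_Q^2)\big)^{1/2}m_Q^{1/2}\lesssim2^{-s/4}.
\]
So $\|G\|_1\lesssim2^{-s/8}$ by \eqref{eq:GD}, and Lemma~\ref{lem:star}(iii)
gives $\|(\re X_j)\|_*\lesssim2^{-s/16}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:good}}\label{sec:good}

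In this section $\|\cdot\|$ is the norm of $L_2(\M)$, and
$\rho(\xi)=\max\{|\xi|,|\xi|^{-1}\}^{1/8}$. We first record that a martingale
difference of level $k$ is concentrated at frequencies of size $2^k$.

\begin{lemma}\label{lem:haar}
If $\gamma$ is a martingale difference of level $k$, then
\[
\int_{\R^d}\rho(2^{-k}\xi)^4\|\widehat\gamma(\xi)\|^2\dd\xi\lesssim\|\gamma\|_2^2.
\]
\end{lemma}

\begin{proof}
By scaling, take $k=0$. Since $\gamma$ is constant on the cubes of $\Q_0$, we
have $\|\gamma(\cdot+h)-\gamma\|_2^2\lesssim\min\{|h|,1\}\|\gamma\|_2^2$. By
Plancherel's theorem,
\[
\int|\xi|^{1/2}\|\widehat\gamma(\xi)\|^2\dd\xi
=C\int\frac{\|\gamma(\cdot+h)-\gamma\|_2^2}{|h|^{d+1/2}}\dd h
\lesssim\|\gamma\|_2^2.
\]
Since $\E_{-1}\gamma=0$, Poincar\'e's inequality gives
$|\langle\gamma,v\rangle|=|\langle\gamma,v-\E_{-1}v\rangle|
\lesssim\|\gamma\|_2\|\nabla v\|_2$ for all $v\in H^1(\R^d;L_2(\M))$. By duality,
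$\int|\xi|^{-2}\|\widehat\gamma(\xi)\|^2\dd\xi\lesssim\|\gamma\|_2^2$. The first
bound covers $|\xi|\ge1$ and the second covers $|\xi|\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
In polar coordinates,
$\widehat{K_j^\Phi}(\xi)=\int\Phi(\theta)\eta(2^{-j}\theta\cdot\xi)\dd\sigma(\theta)$,
where the Schwartz function $\eta$ is the Fourier transform of $\psi(r)/r$. Hence
$|\widehat{K_j^\Phi}|\lesssim\|\Phi\|_1$, and \eqref{eq:sphere} gives
$|\widehat{K_j^\Phi}(\xi)|\lesssim\|\Phi\|_\infty(2^{-j}|\xi|)^{-1/8}$. If $\Phi$
has mean zero, subtracting $\eta(0)$ gives
$|\widehat{K_j^\Phi}(\xi)|\lesssim\|\Phi\|_1(2^{-j}|\xi|)^{1/8}$. So if $B$ is any
of the three bounds asserted in the lemma, then
\[
|\widehat{K_{k-s}^\Phi}(\xi)|\lesssim B\rho(2^{-k}\xi).
\]
Put $X_k=K_{k-s}^\Phi*\gamma_k$ and
$\Theta(\xi)^2=\sum_k\rho(2^{-k}\xi)^2\|\widehat X_k(\xi)\|^2$. By
Lemma~\ref{lem:haar}, $\|\Theta\|_2\lesssim B$. The Cauchy--Schwarz inequality
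gives $\sum_k\|\widehat X_k(\xi)\|\lesssim\Theta(\xi)$. Therefore $X=\sum_kX_k$
converges in $L_2(\A)$, and $\|X\|_2\lesssim B$.

Let $\phi$ be the Fourier transform of the normalized indicator of the unit
ball, so that $|\phi(\xi)-1|\lesssim|\xi|$ and $|\phi(\xi)|\lesssim|\xi|^{-1}$.
Define
\[
R_a=\sum_{k\le a}X_k-A_{2^{-a}}X,\qquad\text{so that}\qquad
\widehat R_a(\xi)=\sum_k\big(\one_{\{k\le a\}}-\phi(2^{-a}\xi)\big)\widehat X_k(\xi).
\]
Let $2^{l-1}<|\xi|\le2^l$. Comparing both terms with $\one_{\{l\le a\}}$ gives
\[
\sum_a\big|\one_{\{k\le a\}}-\phi(2^{-a}\xi)\big|^2\lesssim1+|k-l|.
\]
Hence, by the Cauchy--Schwarz inequality in $k$,
\[
\sum_a\|\widehat R_a(\xi)\|^2\lesssim
\Theta(\xi)^2\sum_k(1+|k-l|)2^{-|k-l|/4}\lesssim\Theta(\xi)^2.
\]
Thus $Z_1=(\sum_aR_a^2)^{1/2}$ satisfies $\|Z_1\|_2\lesssim B$. The $R_a$ are
self-adjoint and the square root is operator monotone, so $\pm R_a\le Z_1$.
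Lemma~\ref{lem:Mei}, applied to $|X|$, gives $Z_2$ with $\pm A_rX\le Z_2$ for all
$r$ and $\|Z_2\|_2\lesssim B$. Therefore $\pm\sum_{k\le a}X_k\le Z_1+Z_2$ for all
$a$. Lemma~\ref{lem:star}(ii), after the shift of index $k=j+s$, completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A. Bhojak and S. Shrivastava, \emph{Endpoint variation and jump
inequalities for rough singular integrals}, arXiv:2602.21888.

\bibitem{CCP} L. Cadilhac, J. M. Conde-Alonso and J. Parcet, \emph{Spectral
multipliers in group algebras and noncommutative Calder\'on--Zygmund theory},
J. Math. Pures Appl. \textbf{163} (2022), 450--472.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals},
Amer. J. Math. \textbf{78} (1956), 289--309.

\bibitem{CL} J. Cao and W. Li, \emph{Weak type $(1,1)$ estimates for
noncommutative maximal truncated rough singular integrals}, arXiv:2610.33284.

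\bibitem{CLW} J. Cao, W. Li and L. Wu, \emph{Weak type $(1,1)$ estimates for
noncommutative rough singular integrals}, arXiv:2610.15633.

\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$
bounds for rough operators. II}, Invent. Math. \textbf{93} (1988), 225--237.

\bibitem{Cuculescu} I. Cuculescu, \emph{Martingales on von Neumann algebras},
J. Multivariate Anal. \textbf{1} (1971), 17--27.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and
singular integral operators via Fourier transform estimates}, Invent. Math.
\textbf{84} (1986), 541--561.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis,
\emph{Regularity of the moments of the solution of a transport equation},
J. Funct. Anal. \textbf{76} (1988), 110--125.

\bibitem{HLX} G. Hong, X. Lai and B. Xu, \emph{Maximal singular integral
operators acting on noncommutative $L_p$-spaces}, Math. Ann. \textbf{386}
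(2023), 375--427.

\bibitem{HLW} G. Hong, B. Liao and S. Wang, \emph{Noncommutative maximal
ergodic inequalities associated with doubling conditions}, Duke Math. J.
\textbf{170} (2021), 205--246.

\bibitem{HWWX} G. Hong, L. Wang, X. Wang and B. Xu, \emph{A noncommutative weak
$L_1$-estimate for rough singular integrals}, arXiv:2610.25339.

\bibitem{LaiMax} X. Lai, \emph{Weak $(1,1)$ estimate for maximal truncated rough
singular integral operator}, arXiv:2508.17737.

\bibitem{LaiNC} X. Lai, \emph{Weak type $(1,1)$ boundedness of noncommutative
singular integral operators with rough kernels}, arXiv:2609.38671.

\bibitem{Mei} T. Mei, \emph{Operator valued Hardy spaces}, Mem. Amer. Math. Soc.
\textbf{188} (2007), no.~881.

\bibitem{Parcet} J. Parcet, \emph{Pseudo-localization of singular integrals and
noncommutative Calder\'on--Zygmund theory}, J. Funct. Anal. \textbf{256} (2009),
509--593.

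\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook
of the Geometry of Banach Spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{Seeger} A. Seeger, \emph{Singular integral operators with rough
convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\bibitem{Wu} Y. Wu, \emph{Sparse bounds for maximal rough singular integrals},
arXiv:2609.03751.

\end{thebibliography}
\end{document}
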